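# Heat kernel bounds and Harnack inequalities for jump processes: a direct proof without reverse doubling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Malmquist extended the Chen–Kumagai–Wang stability theorems for jump processes to spaces with atoms. He constructed an atomless auxiliary space and applied those theorems to it. We give a short direct proof that uses neither an auxiliary space nor the Chen–Kumagai–Wang theorems. The proof also shows that volume doubling alone suffices, except for the upper bound on mean exit times.

## 1. Introduction

### Setting

Let $(M,d)$ be a locally compact separable metric space, and let $\mu$ be a Radon measure with full support and $\mu(M)=\infty$. Let $(\mathcal E,\mathcal F)$ be a regular Dirichlet form on $L^2(\mu)$ of pure jump type:
$$\mathcal E(f,g)=\iint (f(x)-f(y))(g(x)-g(y))\,J(dx,dy).$$
Its Hunt process $X$ lives on $M_0=M\setminus\mathcal N$, where $\mathcal N$ is properly exceptional and may be enlarged. For open $U$, we write $\tau_U$ for the exit time, and $P^U_t$ and $\mathcal F_U$ for the killed semigroup and its form domain. A *heat kernel* $p^U_t$ is a symmetric transition density satisfying Chapman–Kolmogorov on $M_0$. Put $p=p^M$.

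Write $V(x,r)=\mu(B(x,r))$ and $B_r=B(x_0,r)$, and let $(f)_B$ be the mean of $f$ on $B$. **We always assume volume doubling:** $V(x,2r)\lesssim V(x,r)$. Fix an increasing homeomorphism $\phi$ of $[0,\infty)$ such that, for some $\beta'\ge\beta>0$,
$$(R/r)^{\beta}\lesssim \phi(R)/\phi(r)\lesssim (R/r)^{\beta'}\qquad(0<r\le R).$$
Define
$$j(x,y)=\frac1{V(x,d(x,y))\,\phi(d(x,y))},\qquad q_t(x,y)=\frac1{V(x,\phi^{-1}(t))}\wedge t\,j(x,y),$$
$$\Gamma_\rho(f)(dx)=\int_{y\in B(x,\rho)}(f(x)-f(y))^2J(dx,dy),\qquad \Gamma=\Gamma_\infty .$$

We use the following conditions.

- **J$_\le$, J.** The measure $J$ has a density with $J(x,y)\lesssim j(x,y)$, respectively $J(x,y)\asymp j(x,y)$.
- **UJS.** The measure $J$ has a density, and for a.e. $(x,y)$ we have $J(x,y)\lesssim (J(\cdot,y))_{B(x,r)}$ for all $0<r\le d(x,y)/2$.
- **UHK, HK.** On $M_0\times M_0$ we have $p_t\lesssim q_t$, respectively $p_t\asymp q_t$.
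- **NDL.** For some $\varepsilon\in(0,1)$, we have $p_t^{B_r}(x,y)\gtrsim 1/V(x_0,\phi^{-1}(t))$ whenever $t\le\phi(\varepsilon r)$ and $x,y\in B_{\varepsilon\phi^{-1}(t)}\cap M_0$.
- **PI.** For some $\kappa\ge1$, all balls and all bounded $f\in\mathcal F$,
$$\int_{B_r}(f-(f)_{B_r})^2d\mu\lesssim\phi(r)\iint_{B_{\kappa r}\times B_{\kappa r}}(f(x)-f(y))^2\,dJ .$$
- **CSJ.** There are $C_0\in(0,1]$ and $C_1,C_2>0$ with the following property. For $0<r\le R$, a.e. $x_0$ and every $f\in\mathcal F$, there is $\psi\in\mathcal F$ with $1_{B_R}\le\psi\le 1_{B_{R+r}}$ and
$$\int_{B^*}f^2d\Gamma(\psi)\le C_1\iint_{U\times U^*}(f(x)-f(y))^2dJ+\frac{C_2}{\phi(r)}\int_{B^*}f^2d\mu .$$
Here $B^*=B_{R+(1+C_0)r}$, $U=B_{R+r}\setminus B_R$ and $U^*=B^*\setminus B_{R-C_0r}$.
- **SCSJ.** The same holds with $\psi$ independent of $f$.

Let $D_x=\inf_{y\ne x}d(x,y)$.

- **QRVD.** There are $\ell,c>1$ with $V(x,\ell r)\ge cV(x,r)$ for all $x$ and all positive $r\ge D_x$.
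- **QE.** $\mathbb E^x\tau_{B(x,r)}\asymp\phi(r)$ for all $x\in M_0$ and all positive $r\ge D_x$.

Let $Z_s=(t-s,X_s)$. A nearly Borel function $u$ on $[0,\infty)\times M$ is *caloric* in a cylinder if $u(t,x)=\mathbb E^{(t,x)}u(Z_{\tau_U})$ on every relatively compact open subset $U$ of the cylinder, for $x$ outside a properly exceptional set.

- **PHI.** There are $0<c_1<c_2<c_3<c_4$ and $c_5\in(0,1)$ such that every $u\ge0$ caloric in $(t_0,t_0+c_4\phi(R))\times B_R$ satisfies $\operatorname{ess\,sup}_{Q_-}u\lesssim\operatorname{ess\,inf}_{Q_+}u$, where
$$Q_-=(t_0+c_1\phi(R),t_0+c_2\phi(R))\times B_{c_5R},\qquad Q_+=(t_0+c_3\phi(R),t_0+c_4\phi(R))\times B_{c_5R}.$$
- **PHI$^+$.** PHI holds with $c_k=kc_1$ for $k=2,3,4$.
- **PHR.** There are $\theta,\varepsilon\in(0,1)$ such that every bounded $u$ caloric in $(t_0,t_1)\times B_r$, with $t_1=t_0+\phi(r)$, satisfies
$$|u(s,y)-u(t,x)|\lesssim\Big(\frac{\phi^{-1}(|s-t|)+d(x,y)}r\Big)^\theta\operatorname*{ess\,sup}_{[t_0,t_1]\times M}|u|$$
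for $s,t\in(t_1-\phi(\varepsilon r),t_1)$ and $x,y\in B_{\varepsilon r}$ outside a properly exceptional set. The time-independent case is elliptic Hölder regularity, **EHR**.

### Results

**Theorem A.** HK, J+CSJ and J+SCSJ are equivalent, and they follow from J+QE. Under QRVD, all four conditions are equivalent.

**Theorem B.** Suppose that balls are relatively compact. Then the following are equivalent, and they imply PHR and EHR:

1. PHI;
2. PHI$^+$;
3. UHK+NDL+UJS;
4. NDL+UJS;
5. PI+J$_\le$+SCSJ+UJS;
6. PI+J$_\le$+CSJ+UJS.

Under QRVD, these are the two main theorems of Malmquist [Mal]. We have made explicit two conventions of the results on which [Mal] relies. Both are necessary.

- Relative compactness of balls is a standing assumption in [CKW1]. Without it, the Cauchy process on $\mathbb R^2\setminus\{0\}$ satisfies condition 4, while the harmonic function $1/|x|$ violates PHI.
- The time window in PHR is that of [CKW2]. The functions $P_t1_A$ show that it cannot extend down to the initial time.

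### Previous work and what is new

Chen, Kumagai and Wang [CKW1, CKW2] proved these equivalences under reverse volume doubling, which excludes atoms. Liu and Murugan [LM] removed a technical assumption on $J$. Related theorems are due to Murugan and Saloff-Coste [MS] and to Grigor'yan, Hu and Hu [GHH1, GHH2]. Murugan [Mur] recently showed that, given J, a capacity bound implies CSJ; his resulting characterization of HK still assumes QRVD.

To our knowledge, the only earlier proof under QRVD is that of [Mal]. It replaces each atom by an ultrametric Cantor set, constructs a new Dirichlet form and computes its heat kernel. It then proves thirteen transfer statements between the two spaces and invokes the main theorems of [CKW1, CKW2].

We replace all of this, including those two theorems, by a direct argument, and we remove QRVD from every statement except QE. The core is the following result, proved in Sections 3 and 4.

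**Main Proposition.** PI+J$_\le$+CSJ implies NDL, UHK and the following survival estimate.

> **(S)** For every $\varepsilon>0$ there is $\delta\in(0,1)$ such that $\mathbb P^x(\tau_{B(x,r)}\le\delta\phi(r))\le\varepsilon$ for all $x\in M_0$ and $r>0$.

Four choices make the proof short.

1. De Giorgi's iteration is run directly from PI. No Faber–Krahn inequality appears, and so no reverse doubling is needed.
2. Hole filling replaces the self-improvement of CSJ.
3. Two applications of an elliptic weak Harnack inequality give NDL, with no Hölder theory.
4. One absorption argument gives the on-diagonal and off-diagonal upper bounds together, with no truncated process.

Sections 5 and 6 contain the more routine implications. Many of them are quoted in [Mal] from [CKW1, CKW2]. We prove them all.

The tools are classical ones of De Giorgi, Nash, Moser and Widman. Treating $\partial_tP_tf$ as a source term follows Grigor'yan–Telcs and [GHH1]. Inequality (6) is of Grigor'yan–Hu–Lau type, and resolvent cutoffs come from Andres–Barlow. Section 6 adapts probabilistic ideas of Bass–Levin, Barlow–Bass–Kumagai, [CKW2] and [LM].

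## 2. Standard facts

We use only general Dirichlet form theory [FOT, CF] and the following facts.

**Doubling.** For some $\alpha>0$, we have $V(x,R)\lesssim(R/r)^\alpha V(y,r)$ whenever $r\le R$ and $d(x,y)\le R$. If $\{x_i\}$ is a maximal $\sigma$-separated subset of a set $E$, then the balls $B(x_i,\sigma)$ cover $E$, and their $\kappa$-fold enlargements have bounded overlap. We call this a *$\sigma$-cover*. Summing over dyadic annuli gives
$$\int_{B(x,r)^c}j(x,y)\,\mu(dy)\lesssim 1/\phi(r).\tag{1}$$

**Heat kernels.** Suppose that $P_t^B:L^1\to L^\infty$ is bounded for every ball $B$ and every $t>0$. Then the transition probabilities from every $x\in M_0$ are absolutely continuous; apply [BBCK, Theorem 3.1] to an exhausting sequence of balls.

Under absolute continuity, all the kernels $p^U$ exist and increase with $U$, and $p^{B_r}\uparrow p$. Moreover,
$$p^U_t(x,y)=\iint p^U_s(x,x')\,p^U_{t-2s}(x',y')\,p^U_s(y',y)\,\mu(dx')\mu(dy').$$
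Taking $s=t/3$ turns uniform a.e. upper bounds into pointwise ones. Letting $s\to0$ and using right continuity of paths shows that NDL need only be checked a.e.

**Lévy system.** If $F\ge0$ vanishes on $[0,\infty)\times\overline U$ and $f\ge0$ vanishes off $U$, then
$$\int f(x)\,\mathbb E^xF(\tau_U,X_{\tau_U})\,\mu(dx)=2\int_0^\infty\!\!\iint P^U_sf(v)\,F(s,w)\,J(dv,dw)\,ds.\tag{2}$$
When $J$ and $P^U_s$ have densities, (2) also holds for a single starting point $x\in U\cap M_0$, with $p^U_s(x,\cdot)$ in place of $P_s^Uf$. The measure $J$ does not charge $\mathcal N\times M$. There is no killing, so for relatively compact $U$ we have $X_{\tau_U}\in M$ on $\{\tau_U<\infty\}$.

**Small times.** If $f,g\in\mathcal F\cap C_c$ have disjoint supports, then $t^{-1}\langle P_tf,g\rangle\to-\mathcal E(f,g)$ as $t\to0$. Hence
$$(2t)^{-1}P_t(x,dy)\,\mu(dx)\to J\quad\text{vaguely off the diagonal.}\tag{3}$$

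**Notation.** Let $\mathcal F'=(\mathcal F\cap L^\infty)+\mathbb R$, with $\mathcal E$ given by the same formula. For $u\in\mathcal F'$, we write $Lu\ge-A$ in $U$ if $\mathcal E(u,w)\le A\int w\,d\mu$ for all bounded nonnegative $w\in\mathcal F_U$. We write $Lu\le A$ if $L(-u)\ge-A$.

## 3. Elliptic estimates

**Lemma 1.** Assume J$_\le$. Let $h\in\mathcal F'$ with $0\le h\le1$, let $g\in\mathcal F$ be bounded, and let $\rho>0$. Then
$$\int g^2d\Gamma_\rho(h)\le2\mathcal E(h,g^2h)+4\int h^2d\Gamma_\rho(g)+\frac C{\phi(\rho)}\int g^2h\,d\mu .$$

*Proof.* Let $a,b$ be the values of $h$ at $x,y$, and let $s,t$ be those of $g$. The integrand of $\mathcal E(h,g^2h)$ is
$$\begin{aligned}(a-b)(s^2a-t^2b)&=\tfrac12(s^2+t^2)(a-b)^2+\tfrac12(s^2-t^2)(a^2-b^2)\\&\ge\tfrac14(s^2+t^2)(a-b)^2-(a^2+b^2)(s-t)^2 .\end{aligned}$$
Use this where $d(x,y)<\rho$. Elsewhere, bound the integrand below by $-s^2a-t^2b$ and use (1). ∎

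For the rest of Sections 3 and 4, assume PI, J$_\le$ and CSJ.

The inequality in CSJ involves $f$ only on a ball. Multiplying by a cutoff for a larger ball therefore extends it to $f\in\mathcal F'$. Also, for any countable family of radii, the admissible centres are dense.

Take $f=1$, a centre within $r/4$ of $x_0$, and the radii $(5r/4,r/4)$. Since $\mathcal E(\psi,\psi)\le2\Gamma(\psi)(\{\psi\ne0\})$, we obtain
$$\psi\in\mathcal F_{B_{2r}},\qquad 1_{B_r}\le\psi\le1,\qquad \mathcal E(\psi,\psi)\lesssim\mu(B_r)/\phi(r).\tag{4}$$

**Lemma 2 (Caccioppoli inequality).** Let $0<\rho\le R$ and $k\ge0$. Let $u\in\mathcal F'$ satisfy $u\le1$ on $M$ and $Lu\ge-1/\phi(\rho)$ in $B_{R+4\rho}$. Put $v=(u-k)_+$ and $m=\mu(B_{R+4\rho}\cap\{u>k\})$. Then
$$\Gamma_\rho(v)(B_R)\lesssim m/\phi(\rho).$$

*Proof.* Let $\gamma=4C_1/(4C_1+1)$, and fix $\theta\in(0,1)$ with $\gamma\theta^{-\beta'}<1$. Set
$$s_n=(1-\theta)\theta^n\rho,\qquad R_0=R+\rho,\qquad R_{n+1}=R_n+s_n .$$
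Choose $x_1\in B_\rho$ at which CSJ holds for all the pairs $(R_n,s_n)$. Put $e_n=\Gamma_\rho(v)(B(x_1,R_n))$. It suffices to bound $e_0$.

Let $\psi$ be the cutoff given by CSJ for $v$, $x_1$ and $(R_n,s_n)$. The ball $B_{R+4\rho}$ contains $B^*$ and carries $\Gamma_\rho(\psi)$. By (1):

- the density of $\Gamma(\psi)$ outside $B^*$ is $\lesssim1/\phi(s_n)$;
- the pairs in $U\times U^*$ at distance at least $\rho$ contribute $\lesssim m/\phi(\rho)$ to the energy of $v$.

Thus CSJ gives
$$\int v^2d\Gamma_\rho(\psi)\le C_1(e_{n+1}-e_n)+Cm/\phi(s_n).$$

The function $\psi^2v$ is positive only where $u\wedge k$ is maximal, so $\mathcal E(u\wedge k,\psi^2v)\ge0$. Hence $\mathcal E(v,\psi^2v)\le\mathcal E(u,\psi^2v)\le m/\phi(\rho)$. Lemma 1 now yields $e_n\le4C_1(e_{n+1}-e_n)+Cm/\phi(s_n)$, and so
$$e_n\le\gamma e_{n+1}+C\theta^{-n\beta'}m/\phi(\rho).$$
Iterate this, using $e_n\le\mathcal E(v,v)<\infty$. ∎

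**Lemma 3 (De Giorgi lemma).** For each $\varepsilon>0$ there is $\eta>0$ with the following property. Let $u\in\mathcal F'$ satisfy $u\le1$ on $M$ and $Lu\ge-1/\phi(r)$ in $B_{2r}$. If $\mu(B_{2r}\cap\{u>\varepsilon\})\le\eta\,\mu(B_{2r})$, then $u\le2\varepsilon$ a.e. on $B_r$.

*Proof.* Put
$$r_n=(1+2^{-n})r,\qquad k_n=(2-2^{-n})\varepsilon,\qquad m_n=\frac{\mu(B_{r_n}\cap\{u>k_n\})}{\mu(B_{2r})}.$$
We claim that
$$m_{n+1}\le C_\varepsilon\,2^{(2+\beta)n}\,m_n^{1+\beta/\alpha}.$$
If $m_0$ is small enough, induction then gives $m_n\le2^{-(2+\beta)\alpha n/\beta}m_0\to0$, which proves the lemma.

To prove the claim, assume $m_n>0$. Let $\rho=2^{-n}r/10$ and $\sigma=Km_n^{1/\alpha}r$, where $K$ is a large constant. If $2\kappa\sigma>\rho$, then $2^nm_n^{1/\alpha}\gtrsim1$, and the claim follows from $m_{n+1}\le m_n$.

Otherwise take a $\sigma$-cover $\{D_i\}$ of $B_{r_{n+1}}$. Each $D_i$ lies in $B_{r_n}$. By doubling, $\mu(D_i)\ge2m_n\mu(B_{2r})$ once $K$ is large. So $v=(u-k_n)_+$ vanishes on at least half of $D_i$, and therefore
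$$\int_{D_i}v^2d\mu\le2\int_{D_i}(v-(v)_{D_i})^2d\mu\lesssim\phi(\sigma)\,\Gamma_\rho(v)(\kappa D_i).$$
Sum over $i$ and apply Lemma 2 with $R=r_{n+1}+\rho$. This gives
$$(2^{-n-1}\varepsilon)^2m_{n+1}\lesssim\frac{\phi(\sigma)}{\phi(\rho)}m_n\lesssim(2^nm_n^{1/\alpha})^\beta m_n .\qquad∎$$

**Lemma 4 (weak Harnack inequality).** For $K,a>0$ there is $\varepsilon=\varepsilon(K,a)>0$ with the following property. If $u\in\mathcal F$, $0\le u\le K$, $(u)_{B_r}\ge a$ and $Lu\le\varepsilon/\phi(r)$ in $B_{4\kappa r}$, then $u\ge\varepsilon/2$ a.e. on $B_r$.

*Proof.* Let $w=\log(1+u/\varepsilon)$, and take $\psi$ from (4) for the radius $2\kappa r$. For $\xi,\zeta>0$,
$$(\xi-\zeta)\Big(\frac{s^2}\xi-\frac{t^2}\zeta\Big)=(s-t)^2-\Big(s\sqrt{\zeta/\xi}-t\sqrt{\xi/\zeta}\Big)^2 .$$
When $s=t=1$, the last square is at least $\log^2(\xi/\zeta)$. Apply this to the values of $u+\varepsilon$ and $\psi$:
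$$\iint_{B_{2\kappa r}\times B_{2\kappa r}}(w(x)-w(y))^2dJ\le\mathcal E(\psi,\psi)-\mathcal E\Big(u,\frac{\psi^2}{u+\varepsilon}\Big)\lesssim\frac{\mu(B_r)}{\phi(r)} .$$
By PI, the mean of $(w(x)-w(y))^2$ over $B_{2r}\times B_{2r}$ is bounded independently of $\varepsilon$.

Now $u\ge a/2$ on at least a fraction $a/(2K)$ of $B_r$, and there $w\ge\log(a/2\varepsilon)$. On $\{u\le\varepsilon\}$ we have $w\le\log2$. Hence, for small $\varepsilon$,
$$\frac{\mu(B_{2r}\cap\{u\le\varepsilon\})}{\mu(B_{2r})}\lesssim\frac{K}{a\log^2(a/4\varepsilon)} .$$
So for small $\varepsilon$, Lemma 3 with threshold $1/4$ applies to $1-u/\varepsilon$. ∎

## 4. Proof of the Main Proposition

### Step 1. The killed heat kernel

Put $\nu=\alpha/\beta$. We show that, for $B=B_r$ and $t\le\phi(r)$,
$$\|P^B_t\|_{1\to\infty}+t\,\|\partial_tP^B_t\|_{1\to\infty}\lesssim\frac{(\phi(r)/t)^\nu}{\mu(B)}.\tag{5}$$
Let $s\le\phi(r)$ and sum PI over a $\phi^{-1}(s)$-cover of $B$. For bounded $f\in\mathcal F_B$ this gives, with some $C'\ge1$,
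$$\|f\|_2^2\le2C's\,\mathcal E(f,f)+C\frac{(\phi(r)/s)^\nu}{\mu(B)}\|f\|_1^2 .$$
Apply this to $P^B_tf$, where $f$ is bounded and $\|f\|_1=1$, with $s=t/(C'(\nu+1))$. The function $y(t)=\|P_t^Bf\|_2^2$ has $y'=-2\mathcal E(P^B_tf,P^B_tf)$, so
$$(t^{\nu+1}y)'\lesssim\phi(r)^\nu/\mu(B).$$
Integrating bounds $\|P^B_t\|_{1\to2}^2$ by the right side of (5). Then (5) follows from duality, the semigroup property and the spectral bound $\|\partial_tP^B_t\|_{2\to2}\le1/t$.

In particular, heat kernels exist, and $p^B_t$ obeys the bound in (5) pointwise.

### Step 2. The survival estimate

Let $\tau=\tau_{B_{4r}}$, $\lambda=1/(\delta\phi(r))$ and $u(x)=\mathbb E^xe^{-\lambda\tau}$. Then $1-u$ is $\lambda$ times the killed resolvent of $1$. So $u\in\mathcal F'$, and
$$\mathcal E(u,w)=-\lambda\int uw\,d\mu\qquad(w\in\mathcal F_{B_{4r}}).$$
Take $\psi$ from (4) for the radius $2r$. Lemma 1 with $\rho=r$ gives
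$$\lambda\int\psi^2u^2d\mu=-\mathcal E(u,\psi^2u)\lesssim\mu(B_r)/\phi(r).$$
Thus $(u^2)_{B_{2r}}\lesssim\delta$. If $\delta$ is small, Chebyshev's inequality and Lemma 3 give $u\le2\varepsilon$ a.e. on $B_r$. Hence $\mathbb P^x(\tau\le\delta\phi(r))\le2e\varepsilon$ for a.e. $x\in B_r$.

To reach every $x\in B_r\cap M_0$, use the Markov property at time $s$, when $X_s$ has a density, and let $s\to0$. This proves (S).

### Step 3. NDL

Let $B=B_r$ and $t=\delta\phi(r)$. By (S), we can fix $\delta$ so that $P^B_t1\ge1/2$ on $B_{r/2}$. For a bounded probability density $f$, put $u_f=\mu(B)P_t^Bf$. By (5), there is a constant $K$ such that
$$0\le u_f\le K,\qquad Lu_f\le K/\phi(r)\ \text{ in }B.$$
Let $\varepsilon_1=\varepsilon(K,1/4)$ and $\varepsilon_2=\varepsilon(K,\varepsilon_1/2)$. Choose $\rho$ to be a small fixed multiple of $r$, so that $4\kappa\rho\le r$ and $K/\phi(r)\le(\varepsilon_1\wedge\varepsilon_2)/\phi(\rho)$.

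Let $g=1_{B_\rho}/\mu(B_\rho)$. By Cauchy–Schwarz,
$$(u_g)_{B_\rho}=\mu(B)\|P^B_{t/2}g\|_2^2\ge\|P^B_{t/2}g\|_1^2\ge\tfrac14 .$$
Lemma 4 gives $u_g\ge\varepsilon_1/2$ a.e. on $B_\rho$. For any bounded probability density $f$ on $B_\rho$, symmetry gives
$$(u_f)_{B_\rho}=\langle f,u_g\rangle\ge\varepsilon_1/2 .$$
By Lemma 4 again, $u_f\ge\varepsilon_2/2$ a.e. on $B_\rho$. Hence $p^B_t\gtrsim1/\mu(B)$ a.e. on $B_\rho\times B_\rho$. Since $\rho\asymp r\asymp\phi^{-1}(t)$ and $p^B$ increases with $B$, this is NDL.

### Step 4. UHK

Fix a ball $\Omega$ and $\eta>0$. Put
$$\bar q_t=q_t+\eta(1+t^{-\nu}),\qquad A=\sup_{t,x,y}\frac{p^\Omega_t(x,y)}{\bar q_t(x,y)} .$$
By Step 1, $A<\infty$. We show that $A\le C+A/2$, with $C$ independent of $\Omega$ and $\eta$. Letting $\eta\to0$ and $\Omega\uparrow M$ then gives UHK.

Let $U=B(x,r)$ and $W=B(y,r)$. In $p^\Omega_t(x,y)=\int p^\Omega_{t/2}(x,\cdot)\,p^\Omega_{t/2}(y,\cdot)\,d\mu$, split the two factors according to whether the path has left $U$, respectively $W$. The strong Markov property gives
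$$\begin{aligned}p^\Omega_t(x,y)\le{}&\int p^U_{t/2}(x,\cdot)\,p^W_{t/2}(y,\cdot)\,d\mu\\&+\mathbb E^x\big[p^\Omega_{t-\tau_U}(y,X_{\tau_U});\tau_U\le\tfrac t2\big]+\mathbb E^y\big[p^\Omega_{t-\tau_W}(x,X_{\tau_W});\tau_W\le\tfrac t2\big].\end{aligned}\tag{6}$$
Since $q_t(x,y)\asymp q_t(y,x)$, the last two terms are treated alike. Call the first of them $I$.

*Case $d(x,y)\ge K\phi^{-1}(t)$, with $K$ large.* Take $r=d(x,y)/4$, so that the integral in (6) vanishes.

On $U\times B(y,2r)$ we have $J\lesssim j(x,y)$, and $p^\Omega_s(y,\cdot)$ has mass at most $1$. By (2), exits into $B(y,2r)$ therefore contribute $\lesssim t\,j(x,y)=q_t(x,y)$ to $I$.

For $z\notin B(y,2r)$ and $s\in[t/2,t]$, we have $\bar q_s(y,z)\lesssim\bar q_t(x,y)$. Therefore
$$I\le Cq_t(x,y)+CA\,\bar q_t(x,y)\,\mathbb P^x(\tau_U\le t),$$
with $C$ independent of $K$. By (S), we can fix $K$ so that the last term is at most $A\bar q_t(x,y)/4$.

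*Case $d(x,y)<K\phi^{-1}(t)$.* Now $q_t(x,y)\asymp1/V(y,\phi^{-1}(t))$. So $\bar q_s(y,z)\lesssim\bar q_t(x,y)$ for all $z$ and all $s\in[t/2,t]$. Take $r=K'\phi^{-1}(t)$. By (S), we can fix $K'\ge1$ so that $I\le A\bar q_t(x,y)/4$. By Step 1, the integral in (6) is $\lesssim q_t(x,y)$.

In both cases $p_t^\Omega\le(C+A/2)\,\bar q_t$. This completes the proof of the Main Proposition. ∎

## 5. Proof of Theorem A

Let **(S₀)** denote the inequality in (S) for some $\varepsilon<1$ and some $\delta>0$.

**Lemma 5.** J$_\le$ and (S₀) imply SCSJ.

*Proof.* Let $\lambda=1/\phi(r)$, $D=\{R<d(x_0,\cdot)<R+r\}$ and $D'=B_{R+3r/4}$. Put
$$h(x)=1-\mathbb E^xe^{-\lambda\tau_D},\qquad h'(x)=1-\mathbb E^xe^{-\lambda\tau_{D'}} .$$
These functions lie in $\mathcal F_D$ and $\mathcal F_{D'}$. By (S₀), there is a constant $c>0$ such that $h\ge c$ on $D'\setminus B_{R+r/4}$ and $h'\ge c$ on $B_{R+r/4}$.

Let $\psi=1\wedge((h+h')/c)$. Then $\psi=1$ on $D'$, and $\psi=1\wedge(h/c)$ off $B_{R+r/4}$. So $\psi$ is a cutoff as required, and
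$$|\psi(x)-\psi(y)|\le|h(x)-h(y)|/c\qquad\text{whenever } d(x,y)<r/2 .$$

Take $C_0=1/2$, and let $f\in\mathcal F$ be bounded. We have $\mathcal E(h,f^2h)=\lambda\int(1-h)f^2h\,d\mu\le\lambda\int_Df^2d\mu$. By (1) and then Lemma 1,
$$\int_{B^*}f^2d\Gamma(\psi)\lesssim\int f^2d\Gamma_{r/2}(h)+\lambda\int_{B^*}f^2d\mu\lesssim\Gamma_{r/2}(f)(D)+\lambda\int_{B^*}f^2d\mu .$$
The pairs counted in $\Gamma_{r/2}(f)(D)$ lie in $U\times U^*$. Unbounded $f$ follow by truncation. ∎

Trivially SCSJ implies CSJ. By Lemma 5, Theorem A now follows from the next four implications.

**J+CSJ ⇒ HK.** On $B_r\times B_r$ we have $J\gtrsim1/(\mu(B_r)\phi(r))$, which gives PI. So the Main Proposition applies, and only the lower bound remains.

By NDL there is $\rho\asymp\phi^{-1}(t)$ such that $p_s(z,y)\gtrsim1/V(y,\rho)$ for $z\in B(y,3\rho)$ and $s\in[t/2,t]$. This settles the case $d(x,y)<3\rho$. Otherwise let $\tau=\tau_{B(x,\rho)}$. By (2) and (S),
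$$\begin{aligned}p_t(x,y)&\ge\mathbb E^x\big[p_{t-\tau}(X_\tau,y);\ \tau\le t/2,\ X_\tau\in B(y,\rho)\big]\\&\gtrsim\mathbb E^x[\tau\wedge t/2]\;j(x,y)\gtrsim t\,j(x,y).\end{aligned}$$

**HK ⇒ J+(S).** Condition J follows from (3).

Let $\zeta$ be the lifetime. Integrating the lower bound gives $\mathbb P^x(\zeta>t)\ge c$ for all $t$, so $\mathbb P^x(\zeta=\infty)\ge c$ on $M_0$. Take relatively compact open sets $U_n\uparrow M$. Since there is no killing, the strong Markov property gives
$$c\,\mathbb P^x(\zeta\le t)\le c\,\mathbb P^x(\tau_{U_n}\le t)\le\mathbb P^x(\tau_{U_n}\le t,\ \zeta=\infty)\to0 .$$
So $X$ is conservative. By the strong Markov property, UHK and (1),
$$\mathbb P^x(\tau_{B(x,2r)}\le t)\le2\sup_{z\in M_0,\,s\le t}\mathbb P^z(X_s\notin B(z,r))\lesssim t/\phi(r).$$

**J+QE ⇒ (S₀).** Let $\tau=\tau_{B(x,r)}$. If $r<D_x$, then $B(x,r)=\{x\}$. So $\tau$ is exponential with rate $2\int_{y\neq x} J(x,y)\,\mu(dy)\lesssim1/\phi(r)$.

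If $r\ge D_x$, then every $y\in B(x,r)\cap M_0$ has $D_y\le r$. Hence $\mathbb E^y\tau\le\mathbb E^y\tau_{B(y,2r)}\lesssim\phi(r)$, and
$$c\,\phi(r)\le\mathbb E^x\tau\le t+C\phi(r)\,\mathbb P^x(\tau>t).$$
Take $t=c\,\phi(r)/2$.

**HK+QRVD ⇒ QE.** The lower bound follows from (S). For the upper bound, let $r\ge D_x$ and $t=\phi(Kr)$. By UHK and QRVD, for a large constant $K$ and all $y\in B(x,r)\cap M_0$,
$$\mathbb P^y(X_t\in B(x,r))\le C\,V(x,r)/V(x,Kr)\le\tfrac12 .$$
The Markov property gives $\mathbb E^x\tau_{B(x,r)}\le2t$. This is the only use of QRVD. ∎

## 6. Proof of Theorem B

The implications 2⇒1, 3⇒4 and 5⇒6 are trivial, and 6⇒3 is the Main Proposition. We prove 4⇒5, 6⇒2, 6⇒PHR and 1⇒4. Throughout, points are taken outside the relevant exceptional set.

Under NDL we can choose first $b$ and then $a$ in $(0,1/8)$ so that $\phi(ar)\le b\phi(r)$ for all $r$, and
$$p_t^{B(x,r/2)}(y,z)\gtrsim\frac1{V(x,r)}\qquad\text{for }y,z\in B(x,2ar),\quad b\phi(r)\le t\le8b\phi(r).\tag{7}$$

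### Proof of 4⇒5

Integrating (7) gives (S₀). By Lemma 5, it suffices to prove J$_\le$ and PI.

*J$_\le$.* Let $r=d(x,y)/4$. Start the process in $B(x,ar)$. It exits $B(x,r/2)$ into $B(y,r)$ with probability at most $1$. By (2) and (7),
$$J\big(B(x,ar)\times B(y,r)\big)\lesssim V(x,r)/\phi(r).$$
Applying UJS in each variable bounds $J(x,y)$, a.e., by a constant times the mean of $J$ on this product. This gives J$_\le$.

*PI.* By density we may take $f\in\mathcal F\cap C_c$. Let $B=B_{r/2}$, $t=b\phi(r)$ and $s=t/n$. For a symmetric kernel $T$ on $B$, write
$$[T]=\iint(f(x)-f(y))^2\,T(x,dy)\,\mu(dx).$$
Let $T$ be $P^B_s$ with its missing mass placed on the diagonal. It is symmetric and Markov. Since $1-\lambda^n\le n(1-\lambda)$ on $[-1,1]$,
$$[P^B_t]\le[T^n]=2\langle(1-T^n)f,f\rangle\le2n\langle(1-T)f,f\rangle=n[P^B_s]\le2t\,\pi_s(B\times B),$$
where $\pi_s=(2s)^{-1}(f(x)-f(y))^2P_s(x,dy)\,\mu(dx)$.

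The measure $\pi_s$ has mass at most $\mathcal E(f,f)$. By (3), it converges vaguely off the diagonal to $\pi=(f(x)-f(y))^2J$, whose mass is exactly $\mathcal E(f,f)$. Lower semicontinuity on the complement of $\overline B\times\overline B$ therefore gives
$$\limsup_{s\to0}\pi_s(B\times B)\le\pi(\overline B\times\overline B).$$
So $[P_t^B]\le2t\,\pi(B_r\times B_r)$. By (7), this is PI for $B_{ar}$ with $\kappa=1/a$.

### Proof of 6⇒2

We may use (5), (S) and (7). Put $T=2b\phi(R)$, and let $u\ge0$ be caloric in $(0,4T)\times B_R$; the choice $t_0=0$ loses no generality. Whenever $x\in D$ and $[s,t]\times\overline D$ lies in this cylinder,
$$u(t,x)=\mathbb E^xu(t-\sigma,X_\sigma),\qquad\sigma=\tau_D\wedge(t-s).\tag{8}$$

Fix $(t_+,y)\in(3T,4T)\times B_{aR}$ and put $m=u(t_+,y)$. We show that $u\lesssim m$ on $(T,2T)\times B_{aR}$.

We may assume that $u$ is bounded. Otherwise we use the approximations $\mathbb E^z(u\wedge n)(Z_{\tau_U})\uparrow u(z)$, where $U$ is a relatively compact open subcylinder containing $[T/2,t_+]\times\overline{B_{R/2}}$.

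By (8) and (7),
$$\int_{B_{2aR}}u(s,\cdot)\,d\mu\lesssim m\,\mu(B_R)\qquad(T/2<s<5T/2).\tag{9}$$
Let $Q=(T/2,5T/2)\times B_{2aR}$. For $z=(t,x)$, let $Q(z,\rho)=(t-\phi(\rho),t+\phi(\rho))\times B(x,\rho)$. Note that $Q(z,\rho)\subset Q$ forces $\rho\le R$.

**Claim.** If $Q(z,\rho)\subset Q$ and $\varepsilon>0$, then
$$u(z)\le\varepsilon\sup_{Q(z,\rho)}u+C_\varepsilon(R/\rho)^\alpha m .$$

To prove this, let $D=B(x,a\rho)$ and $h=\delta\phi(a\rho)$, with $\delta$ from (S). Apply (8) with $s=t-h$ and split the paths into three classes.

- Paths that stay in $D$ contribute at most $C_\varepsilon(R/\rho)^\alpha m$, by (5) and (9).
- Paths that exit $D$ into $B(x,\rho)$ contribute at most $\varepsilon\sup_{Q(z,\rho)}u$, by (S).
- The remaining paths contribute $\lesssim H$, by (2) and UJS with radius $a\rho$, where
$$H=\frac1{V(x,\rho)}\int_{t-h}^t\iint_{B(x,2a\rho)\times B(x,\rho)^c}u(s,w)\,J(dv,dw)\,ds .$$

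Let $t'=t+b\phi(\rho)$ and $x'\in D$. Apply (8) at $(t',x')$ with the ball $B(x,\rho/2)$ and $s=t-h$. By (2) and (7), $u(t',x')\gtrsim H$. Averaging over $x'\in D$ and using (9) gives $H\lesssim(R/\rho)^\alpha m$. This proves the Claim.

Now let
$$A=\sup\{(\rho/R)^\alpha u(z):Q(z,\rho)\subset Q\}<\infty .$$
Fix $K\ge2$ with $\phi(K\rho)\ge2\phi(\rho)$ for all $\rho$. If $Q(z,K\rho)\subset Q$, then $Q(z',\rho)\subset Q$ for every $z'\in Q(z,\rho)$. So the Claim gives $A\le K^\alpha(\varepsilon A+C_\varepsilon m)$. Taking $\varepsilon$ small, we get $A\lesssim m$.

Finally, $Q(z,aR)\subset Q$ for all $z\in(T,2T)\times B_{aR}$. This proves PHI$^+$.

### Proof of 6⇒PHR

Let $N$ be the essential supremum in PHR. Letting $s\uparrow t$ in (8), along times at which $|u(s,\cdot)|\le N$ a.e., shows that $|u|\le N$ in the cylinder. By (2), the values outside the cylinder enter (8) only up to null sets. So we may assume $|u|\le N$ everywhere.

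We prove PHR with $\varepsilon=a$. Fix $(t,x)$ in the stated window. Let $\omega(\rho)\le2N$ be the oscillation of $u$ on
$$Q^-(\rho)=\big(t_0\vee(t-\phi(\rho)),\,t\big]\times B(x,\rho).$$

Let $\rho\le ar$. Start $Z$ from two points of $Q^-(a\rho)$, and stop it when it leaves $(t-2b\phi(\rho),\infty)\times B(x,\rho/2)$. By (7), the two exit laws can be coupled to agree with probability at least some $c>0$. By (1) and (2), each exit position lies outside $B(x,K^i\rho)$ with probability $\lesssim K^{-i\beta}$, uniformly in $K\ge2$. Hence
$$\omega(a\rho)\le(1-c)\,\omega(K\rho)+C\sum_{i\ge1}K^{-i\beta}\,\omega(K^{i+1}\rho).$$
Choose $K$ large and then $\theta>0$ small, so that
$$(1-c)(K/a)^\theta+C\sum_{i\ge1}K^{-i\beta}(K^{i+1}/a)^\theta\le1 .$$
The bound $\omega(\rho)\le2N(\rho/(a^2r))^\theta$ is trivial for $\rho\ge a^2r$. The recursion carries it from $\rho\ge a^nr$ to $\rho\ge a^{n+1}r$, so it holds for all $\rho$. This is PHR.

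### Proof of 1⇒4

Write $B=B_R$, $B'=B_{c_5R}$, $t_i=c_i\phi(R)$ and $T=t_3-t_2$. Each function to which we apply PHI below is caloric in $(0,\infty)\times B$, by the strong Markov property.

*NDL.* The function $(t,x)\mapsto\mathbb P^x(\tau_B\ge t-t_2)$ equals $1$ for $t\le t_2$. So PHI gives $P^B_T1\gtrsim1$ a.e. on $B'$. Applying this to $\Omega=B_{KR}$, with a large constant $K$, gives $P^\Omega_{t_2}1\gtrsim1$ a.e. on $B'$.

Let $W\supset B$ be open, and let $f\ge0$ be bounded and integrable. By PHI and $L^2$-continuity in time,
$$\operatorname*{ess\,sup}_{B'}P^W_sf\lesssim\operatorname*{ess\,inf}_{B'}P^W_{s+T}f\le\frac{\|f\|_1}{\mu(B')}\qquad(s\ge t_2).\tag{10}$$
Take $W=M$ and cover any ball by finitely many small balls $B'$. By Section 2, heat kernels exist.

Now repeat Step 3 of Section 4, using (10) in place of Lemma 4. For $g=1_{B'}/\mu(B')$,
$$(P^\Omega_{t_2}g)_{B'}\ge\|P^\Omega_{t_2/2}g\|_1^2/\mu(\Omega)\gtrsim1/\mu(B).$$
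So $P^\Omega_{t_2+T}g\gtrsim1/\mu(B)$ a.e. on $B'$. By symmetry and (10) again, $P^\Omega_{t_2+2T}f\gtrsim1/\mu(B)$ a.e. on $B'$, for every bounded probability density $f$ on $B'$. This is NDL.

*UJS.* Let $0\le g\in C_c(M\setminus\overline B)$ and $0<h<t_2-t_1$. Put
$$J_g(dv)=\int g(w)\,J(dv,dw),\qquad u(t,x)=\mathbb E^x\big[g(X_{\tau_B});\ t_1<t-\tau_B\le t_1+h\big].$$
By (2), $\int_{B'}u(t,\cdot)\,d\mu\le2hJ_g(B)$ for all $t$. So PHI gives $u\lesssim hJ_g(B)/\mu(B)$ a.e. on $Q_-$.

Integrate this against $0\le f\in C_c(B')$ and let $t\uparrow t_1+h$. By (2),
$$\frac1h\int_0^h\!\int P^B_sf\,dJ_g\,ds\lesssim\|f\|_1\frac{J_g(B)}{\mu(B)} .$$
As $s\to0$, $P^B_sf\to f$ on $M_0$. Letting $h\to0$, Fatou's lemma gives
$$J(dv,dw)\lesssim\frac{\mu(dv)}{\mu(B)}\,J(B,dw)\qquad\text{on }B'\times(M\setminus\overline B).\tag{11}$$

Applying (11) in each variable, for two balls with disjoint closures, shows that $J$ has a density. Then (11) says that $J(x,y)\lesssim(J(\cdot,y))_B$ for a.e. $(x,y)\in B'\times(M\setminus\overline B)$.

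Outside one null set, this holds for all balls with rational radii and centres in a countable dense set. Given $r\le d(x,y)/2$, choose such a ball with $x\in B'$ and radius in $(r/3,r/2)$. Then $B\subset B(x,r)$ and $\mu(B)\asymp V(x,r)$, which gives UJS. ∎
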